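# A CONTINUALLY DESCENDING ENDOMORPHISM OF A FINITELY PRESENTED RESIDUALLY FINITE GROUP

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We construct a residually finite group $G$ with a finite 2-dimensional classifying space, and an endomorphism $\Phi$ that is injective on none of the images $\Phi^n(G)$. It can even be undecidable whether an element is killed by some power of $\Phi$. The same construction answers a question of Sapir and Wise: an ascending HNN extension of a finitely presented residually finite group need not be residually finite.

## 1. INTRODUCTION

Finitely generated residually finite groups are Hopfian, by a classical theorem of Mal'cev. Call an endomorphism $\Phi$ of $G$ *eventually injective* if it is injective on $\Phi^n(G)$ for some $n$, or equivalently, if the chain $\ker\Phi\subset\ker\Phi^2\subset\cdots$ stabilizes. Hirshon [Hi] proved that an endomorphism of a finitely generated residually finite group is eventually injective when its image has finite index, and he asked whether the condition on the index is needed. Wise [W1] showed that it is:

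**Theorem 1** (Wise). *Some finitely generated residually finite group has an endomorphism that is not eventually injective.*

Wise's group is the double of a free group along a subgroup of infinite rank. Its second homology is not finitely generated, so it is not finitely presented. This leaves the following problem, to which we have found no answer in the literature.

**Problem 1.** *Is every endomorphism of a finitely presented residually finite group eventually injective?*

The answer is yes for linear groups [W2]. More generally it is yes for finitely generated equationally Noetherian groups, since the words lying in $\bigcup_n\ker\Phi^n$ form a system of equations that must be equivalent to a finite subsystem. This class includes the word-hyperbolic groups [Se, RW]. Further finitely generated residually finite groups outside it were given by Valiunas [V].

We show that the answer to Problem 1 is no. In Theorem 2 we give an explicit counterexample in which $G$ and all the images $\Phi^n(G)$ are fundamental groups of finite aspherical 2-complexes. The dimension cannot be lowered, because free groups are linear. In Theorem 3 we show that, for groups with the same finiteness properties, Hirshon's constant $n$ cannot even be replaced by a computable function of the length of the element being killed.

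A related problem was posed by Sapir and Wise [SW, Problem 3.9], who had found finitely generated examples.

**Problem 2.** *Can an ascending HNN extension of a finitely presented residually finite group fail to be residually finite?*

This cannot happen for a linear base group [BS]. Recently Kim, Kim and Lee [KKL] found a non-Hopfian ascending HNN extension of a finitely presented Hopfian group, but their base group is not residually finite. Theorem 4 shows that the answer to Problem 2 is yes.

We keep Wise's strategy, which is to find a closed subgroup whose preimages under an endomorphism increase strictly. The new step is to make that subgroup finitely generated and free, inside a 2-dimensional residually finite group. The idea of capturing an infinitely generated subgroup by finitely many stable letters goes back to Higman [Hig]. Computations were encoded in finitely presented residually finite groups, by a different method, in [KMS].

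Our argument gives no control of curvature, and we leave the following open.

**Problem 3.** *Is every endomorphism of a residually finite CAT(0) group eventually injective?*

## 2. THE CONSTRUCTION

We write $[x,y]=xyx^{-1}y^{-1}$ and $\mathbb N=\{0,1,2,\dots\}$. The word *closed* refers to the profinite topology. Besides Britton's lemma and the normal form theorem for HNN extensions [LS, IV.2], we use two standard facts.

**(A)** An HNN extension of a finite group with finitely many stable letters is virtually free. In a finitely generated virtually free group, every finitely generated subgroup is closed [Ha]. In particular, such a group is residually finite.

**(B)** Suppose that $A$ has a finite 2-dimensional classifying space, and that $B$ is an HNN extension of $A$ along finitely many free subgroups of finite ranks $r_1,\dots,r_k$. Then the associated graph of spaces is a finite 2-dimensional classifying space for $B$ [ScW], and $\chi(B)=\chi(A)+\sum(r_i-1)$.

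The first lemma turns a subgroup into a group and an endomorphism. It is the HNN version of the two lemmas on doubles in [W1], and its first part is due to Baumslag and Tretkoff [BT]. For $H\le F$ put
$$G(F,H)=\langle F,h\mid [h,x]=1,\ x\in H\rangle .$$

**Lemma 1.** *Let $G=G(F,H)$. Let $\phi$ be an injective endomorphism of $F$ with $\phi(H)\subset H$, and extend it to an endomorphism $\Phi$ of $G$ fixing $h$.*

1. *If $F$ is residually finite and $H$ is closed, then $G$ is residually finite.*
2. *For $x\in F$, we have $\Phi^n([h,x])=1$ if and only if $\phi^n(x)\in H$.*
3. *$\Phi^n(G)\cong G(F,\phi^{-n}(H))$. If $\phi^{-1}(H)=H$, then $\Phi$ is injective.*

*Proof.* (1) Write a nontrivial element as a reduced word $x_0h^{\epsilon_1}x_1\cdots h^{\epsilon_k}x_k$. Choose a finite quotient $\bar F$ in which every nontrivial $x_i$ survives, and every $x_i\notin H$ stays outside the image $\bar H$ of $H$. The word remains reduced and nontrivial in $G(\bar F,\bar H)$, which is residually finite by (A).

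(2) This is Britton's lemma applied to $[h,\phi^n(x)]$.

(3) Factor $\Phi^n$ as $G\to G(F,\phi^{-n}(H))\to G$, where the first map is the natural surjection and the second is $\phi^n$ on $F$ and fixes $h$. The second map is injective on $F$ and takes reduced words to reduced words, so it is injective. If $\phi^{-1}(H)=H$, the first map is the identity. ☐

Our source of closed subgroups will be HNN extensions along retracts. Retractions are a familiar way of proving residual finiteness (compare [BE]), and here we also keep track of a subgroup.

Let $V$ be a group and $E$ a finite set. Suppose that for each $e\in E$ we have endomorphisms $\rho_e^+,\rho_e^-$ of $V$ such that
$$\rho_e^{\epsilon}\rho_e^{\delta}=\rho_e^{\epsilon}\qquad\text{for all signs }\epsilon,\delta .$$
Then $\rho_e^+$ and $\rho_e^-$ are retractions with a common kernel $N_e$, and $\rho_e^+$ restricts to an isomorphism $\rho_e^-(V)\to\rho_e^+(V)$. We may therefore form the HNN extension
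$$V^*=\langle V,\ u_e\ (e\in E)\mid u_e\,\rho_e^-(v)\,u_e^{-1}=\rho_e^+(v),\ v\in V\rangle .$$
The subgroup $N_e$ is a transversal for both $\rho_e^-(V)$ and $\rho_e^+(V)$. So each element of $V^*$ has a unique normal form
$$k_1u_{e_1}^{\epsilon_1}\,k_2u_{e_2}^{\epsilon_2}\cdots k_nu_{e_n}^{\epsilon_n}\,v,\qquad k_i\in N_{e_i},\ v\in V,$$
in which $k_{i+1}\neq1$ whenever $e_{i+1}=e_i$ and $\epsilon_{i+1}=-\epsilon_i$. We call $k_1,\dots,k_n,v$ its *entries*. A subgroup $L\le V$ is *invariant* if every $\rho_e^\pm$ maps it into itself. In that case $L^*$ is defined using the restrictions of these maps.

**Lemma 2.** *Let $L\le V$ be invariant.*

1. *The natural map $L^*\to V^*$ is injective. An element of $V^*$ lies in $L^*=\langle L,u_e\ (e\in E)\rangle$ if and only if all its entries lie in $L$.*
2. *If $V$ is finitely generated and residually finite, then $V^*$ is residually finite. If moreover $L$ is closed in $V$, then $L^*$ is closed in $V^*$.*
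3. *An injective endomorphism $\phi$ of $V$ that commutes with all the $\rho_e^\pm$ extends to an injective endomorphism of $V^*$ fixing each $u_e$, and $\phi^{-1}(L^*)=(\phi^{-1}(L))^*$.*

*Proof.* (1) A normal form in $L^*$ is also a normal form in $V^*$.

(2) Let $g\in V^*$. For each $q$, the intersection $M$ of all subgroups of $V$ of index at most $q$ has finite index, and is mapped into itself by every endomorphism of $V$. Thus the $\rho_e^\pm$ descend to $\bar V=V/M$, and there is a homomorphism $V^*\to\bar V^*$ carrying $L^*$ onto $\bar L^*$.

For large $q$, no nontrivial entry of $g$ lies in $M$, so the normal form of $g$ maps to a normal form. Hence $\bar g\ne1$ if $g\neq 1$. If $L$ is closed and $g\notin L^*$, then some entry of $g$ lies outside $L$, and so outside $LM$ for large $q$. By (1), $\bar g\notin\bar L^*$. Since $\bar V$ is finite and $\bar L^*$ is finitely generated, (A) completes the proof.

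(3) The map $\phi$ sends the defining relation for $v$ to the one for $\phi(v)$, so it extends. It preserves each $N_e$ and kills no nontrivial entry, so it acts on normal forms entry by entry. Both claims follow, using (1). ☐

We now choose $V$. The data are:

- a free group $K$ of finite rank;
- a finite directed graph $\Gamma$ with edge set $E$, whose vertices are coloured with two colours so that the ends of each edge have different colours;
- a *label* $\alpha_e\in\operatorname{End}(K)$ for each $e\in E$.

Let $P=K\times K$. For a vertex $i$, let $\pi_i:P\to K$ be the projection onto the first or second factor, according to the colour of $i$. Let $X$ be the set of *letters* $z_i(x)$, where $i$ is a vertex and $x\in K$. Define
$$V=\operatorname{Free}(X)\rtimes P,\qquad p\,z_i(x)\,p^{-1}=z_i(\pi_i(p)x).$$
Write $z_i$ for the letter $z_i(x)$ with $x$ the identity. Since $X$ is the disjoint union of the coset spaces $P/\ker\pi_i$, we have
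$$V=\langle P,\ z_i\mid [z_i,p]=1,\ p\in\ker\pi_i\rangle .$$

Let $e$ be an edge from $i$ to $j$. As $i$ and $j$ have different colours, there is a unique homomorphism $c_e:K\to P$ with $\pi_ic_e=\mathrm{id}$ and $\pi_jc_e=\alpha_e$. Put $W=K*\langle z\rangle$, and define homomorphisms $\lambda_e^\pm:W\to V$ and $r_e:V\to W$ by
$$\lambda_e^\pm|_K=c_e,\qquad \lambda_e^-(z)=z_i,\qquad \lambda_e^+(z)=z_iz_j,$$
$$r_e|_P=\pi_i,\qquad r_e(z_i)=z,\qquad r_e(z_k)=1\quad(k\ne i).$$
We have $r_e\lambda_e^\pm=\mathrm{id}_W$. So the maps $\rho_e^\pm=\lambda_e^\pm r_e$ satisfy $\rho_e^\epsilon\rho_e^\delta=\rho_e^\epsilon$, and their images are isomorphic to $W$. They kill $z_k(x)$ for $k\ne i$, while
$$\rho_e^-(z_i(x))=z_i(x),\qquad \rho_e^+(z_i(x))=z_i(x)\,z_j(\alpha_e(x)).$$

Let $F=V^*$. A product of two bouquets of circles is a classifying space for $P$, so two applications of (B) show that $F$ has a finite 2-dimensional classifying space. In $F$ we have
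$$z_j(\alpha_e(x))=z_i(x)^{-1}\,u_e\,z_i(x)\,u_e^{-1}\qquad(x\in K).\tag{$*$}$$

For each edge $e$ from $i$ to $j$ and each $x\in K$, draw an *arrow* from $z_i(x)$ to $z_j(\alpha_e(x))$. The set *generated* by $R\subset X$ is the set $S$ of ends of directed paths of arrows that start in $R$, including paths of length zero. We say that $R$ generates $S$ *freely* if each letter of $S$ is the end of exactly one such path. For any generated set $S$, the formulas above show that $\langle S\rangle$ is an invariant subgroup of $V$. Put
$$H_S=\langle S\rangle^*\le F,\qquad S_i=\{x\in K: z_i(x)\in S\}.$$

The next lemma translates properties of $S$ into properties of $H_S$.

**Lemma 3.** *Let $S$ be generated by $R$.*

1. *$H_S\cap X=S$, and $H_S$ is generated by $R$ and the $u_e$. If $R$ generates $S$ freely, these elements are a free basis of $H_S$.*
2. *$F$ is residually finite. If each $S_i$ is closed in $K$, then $H_S$ is closed in $F$.*
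3. *Let $\beta$ be an injective endomorphism of $K$ that commutes with every label, and let it act on $X$ by $z_i(x)\mapsto z_i(\beta(x))$. There is an injective endomorphism $\phi$ of $F$ that equals $\beta\times\beta$ on $P$, equals $\beta$ on $X$, and fixes each $u_e$. It satisfies $\phi^{-1}(H_S)=H_{\beta^{-1}(S)}$.*

*Proof.* (1) By Lemma 2(1), $H_S\cap V=\langle S\rangle$, which gives the first claim. By the same lemma, $H_S$ is presented by the generators $S\cup\{u_e\}$ and one relation $(*)$ for each arrow that starts in $S$. Hence $R\cup\{u_e\}$ generates it.

Suppose that $R$ generates $S$ freely. Then none of these arrows ends in $R$. Each letter of $S-R$ is the head of exactly one of them, and the tail of that arrow is nearer to $R$. The relations therefore do nothing but define the letters of $S-R$ recursively, and eliminating those letters leaves a free group on $R\cup\{u_e\}$.

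(2) By Lemma 2(2), it suffices to show that $\langle S\rangle$ is closed in $V$ whenever all the $S_i$ are closed. Indeed, the case $S=\emptyset$ says that $V$ is residually finite.

Let $wp\notin\langle S\rangle$, where $w$ is a reduced word in $X$ and $p\in P$. If $p\ne1$, a finite quotient of $P$ separates $wp$ from $\langle S\rangle$. If $p=1$, then $w$ involves a letter $z_i(x)$ with $x\notin S_i$. Choose a finite quotient $\bar K$ of $K$ in which $x$ stays outside the image of $S_i$, and in which the distinct elements of $K$ indexing letters of $w$ stay distinct. Let $\bar X$ be the finite set of letters indexed by $\bar K$. Then $V$ maps onto the virtually free group $\operatorname{Free}(\bar X)\rtimes(\bar K\times\bar K)$. The image of $w$ is a reduced word involving a letter outside the image $\bar S$ of $S$. So it is not in the finitely generated subgroup $\langle\bar S\rangle$, and (A) applies.

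(3) The formulas define an injective endomorphism $\phi$ of $V$, and considering reduced words shows that $\phi^{-1}(\langle S\rangle)=\langle\beta^{-1}(S)\rangle$. Since $\beta$ commutes with the labels, every arrow that starts in $\beta^{-1}(S)$ also ends there, and $(\beta\times\beta)c_e=c_e\beta$. The latter identity shows that $\phi$ commutes with $\rho_e^\pm$ on $P$. They also commute on each $z_k$, because $\phi$ fixes all the $z_k$. Now apply Lemma 2(3). ☐

In all our examples, the sets $S_i$ will be closed for the following reason.

**Lemma 4.** *Let $\nu:K\to\mathbb Z$ be a homomorphism. Suppose that $\nu$ is finite-to-one on $T\subset K$, and maps $T$ into $D=\{2^a3^b:a,b\in\mathbb N\}$. Then $T$ is closed.*

*Proof.* For every integer $m$ there is $q\geq 1$ such that $m+q\mathbb Z$ contains at most one element of $D$. If $m$ is divisible by a prime $q\ge5$, which includes the case $m=0$, use that prime. Otherwise $m=\pm2^a3^b$, and we take $q=2^{a+1}3^{b+1}$. Thus each point of $K$ has a neighbourhood that meets $T$ in a finite set. Since $K$ is Hausdorff, $T$ is closed. ☐

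We collect what has been proved in the form in which we will apply it.

**Lemma 5.** *Let $S$ be generated by a finite set $R$, and suppose that each $S_i$ is closed. Let $\beta$ be an injective endomorphism of $K$ that commutes with every label and satisfies $\beta(R)\subset S$. Then $G=G(F,H_S)$ is finitely presented and residually finite. It has an endomorphism $\Phi$ that equals $\beta\times\beta$ on $P$, fixes $h$ and all $z_i$ and $u_e$, and has the following properties.*

1. *$\Phi^n([h,z_i(x)])=1$ if and only if $\beta^n(x)\in S_i$.*
2. *If $\beta^{-n}(S)$ is freely generated by $r<\infty$ letters, then $\Phi^n(G)$ has a finite 2-dimensional classifying space, with Euler characteristic $\chi(F)+r+|E|-1$.*
3. *If $\beta^{-1}(S)=S$, then $\Phi$ is injective.*

*Proof.* Since $\beta$ takes arrows to arrows, $\beta(S)\subset S$, and so $\phi(H_S)\subset H_S$. The group $G$ is finitely presented because $F$ is and $H_S$ is finitely generated. Everything else follows from Lemmas 1 and 3, together with (B) for part (2). ☐

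## 3. THE EXAMPLES

For the first example we take $K=\mathbb Z$, written additively, so that labels are integers. Let $\Gamma(p,q)$ have vertices $1,2,3,4$, coloured by parity, and the following five edges.

| edge | $e_1$ | $e_2$ | $e_3$ | $e_4$ | $e_5$ |
|---|---|---|---|---|---|
| ends | $1\to2$ | $2\to1$ | $2\to3$ | $3\to4$ | $4\to3$ |
| label | $1$ | $p$ | $1$ | $1$ | $q$ |

A directed path in $\Gamma(p,q)$ from the vertex $1$ is determined by its last vertex and by the numbers $a,b$ of times that it crosses $e_2,e_5$. So the letter $z_1(1)$ generates the set $S$ given by
$$S_1=S_2=\{p^a:a\in\mathbb N\},\qquad S_3=S_4=\{p^aq^b:a,b\in\mathbb N\}.$$
When $\{p,q\}=\{2,6\}$, it generates $S$ freely, and these sets are closed by Lemma 4. We write $P=\langle s,t\rangle$, where $s$ generates the factor used by the odd vertices.

**Theorem 2.** *Let $G$ have generators $s,t,z_1,\dots,z_4,u_1,\dots,u_5,h$ and relations*
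$$[s,t]=[z_1,t]=[z_3,t]=[z_2,s]=[z_4,s]=1,$$
$$[u_1,st]=[u_2,s^2t]=[u_3,st]=[u_4,st]=[u_5,s^6t]=1,$$
$$u_1z_1u_1^{-1}=z_1z_2,\qquad u_2z_2u_2^{-1}=z_2z_1,\qquad u_3z_2u_3^{-1}=z_2z_3,$$
$$u_4z_3u_4^{-1}=z_3z_4,\qquad u_5z_4u_5^{-1}=z_4z_3,$$
$$[h,sz_1s^{-1}]=[h,u_1]=\dots=[h,u_5]=1.$$
*Then $G$ is residually finite. Squaring $s$ and $t$ and fixing the other generators defines an endomorphism $\Phi$ of $G$ such that, for every $n\ge0$:*

1. *the restriction of $\Phi$ to $\Phi^n(G)$ is not injective;*
2. *$\Phi^n(G)$ is the fundamental group of a finite aspherical 2-complex of Euler characteristic $10+n$.*

*In particular, the groups $\Phi^n(G)$ are pairwise non-isomorphic.*

*Proof.* The presentation is that of $G(F,H_S)$ for the graph $\Gamma(2,6)$ and $R=\{z_1(1)\}$. Let $\beta$ be multiplication by $2$. Since $z_1(2)\in S$, Lemma 5 shows that $G$ is residually finite and that $\Phi$ is well defined.

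Put $g_m=[h,z_3(3^m)]$. By Lemma 5(1), $\Phi^n(g_m)=1$ if and only if $2^n3^m$ has the form $2^a6^b$, that is, if and only if $n\ge m$. Thus $\Phi^n(g_{n+1})$ is a nontrivial element of $\Phi^n(G)$ that is killed by $\Phi$. This proves (1).

The set $\beta^{-n}(S)$ agrees with $S$ at the vertices $1$ and $2$. At the vertices $3$ and $4$ it is indexed by the numbers $2^a3^b$ with $a,b\in\mathbb N$ and $b-a\le n$. The paths from $z_1(1)$ reach precisely those with $b-a\le0$, once each. For $j\ge1$, the paths from $z_3(3^j)$ reach precisely those with $b-a=j$, once each. So $\beta^{-n}(S)$ is freely generated by the $n+1$ letters
$$z_1(1),\ z_3(3),\ \dots,\ z_3(3^n).$$
By (B) we have $\chi(V)=0$ and $\chi(F)=5$. Now (2) follows from Lemma 5(2). ☐

In any finitely presented group, the set of words killed by some power of $\Phi$ is recursively enumerable. We next show that every recursively enumerable set can be encoded in this way.

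An *exponential polynomial* is a function $\mathbb N^k\to\mathbb Z$ in the ring generated by the coordinates $y_i$ and the functions $2^{y_i}$. We use Matiyasevich's single-fold representation theorem [Ma]:

> For every recursively enumerable $A\subset\mathbb N$ there is an exponential polynomial $Q(m,x_1,\dots,x_r)$ such that the equation $Q(m,x)=0$ has exactly one solution $x\in\mathbb N^r$ when $m\in A$, and none when $m\notin A$.

**Theorem 3.** *Let $A\subset\mathbb N$ be recursively enumerable. There are a residually finite group $G$, an endomorphism $\Phi$, and a computable sequence of words $g_m$ such that:*

1. *for every $n\ge0$, the group $\Phi^n(G)$ is the fundamental group of a finite aspherical 2-complex;*
2. *$g_m$ is killed by some power of $\Phi$ if and only if $m\in A$.*

*If $A$ is not recursive, there is no computable function $C$ such that $\Phi^{C(l)}$ kills every element of $\bigcup_n\ker\Phi^n$ of length at most $l$. In particular, $\Phi$ is then not eventually injective.*

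*Proof.* We begin by replacing $Q$ with an injective function. Let $J:\mathbb N^{r+2}\to\mathbb N$ be an injective polynomial with integer coefficients, obtained for instance by iterating $(x,y)\mapsto(x+y)^2+x$. Put $k=r+1$, and define an exponential polynomial on $\mathbb N^k$ by
$$f(m,x)=J\big(m,\ Q^2,\ Q^2x_1,\ \dots,\ Q^2x_r\big),\qquad Q=Q(m,x).$$
The value of $f$ determines $m$ and $Q^2$. It then determines $x$, by division if $Q\ne0$, and by uniqueness of solutions if $Q=0$. So $f$ is injective. Moreover, $N_m=J(m,0,\dots,0)$ is a value of $f$ if and only if $m\in A$.

Next we choose $K$. Let $T_1,\dots,T_k$ be the operators that increase one argument of a function on $\mathbb N^k$ by $1$. The translates of a monomial $\prod y_i^{a_i}2^{b_iy_i}$ are integer combinations of the finitely many monomials $\prod y_i^{a_i'}2^{b_iy_i}$ with $a_i'\le a_i$. Hence the functions $T_1^{y_1}\cdots T_k^{y_k}f$, for $y\in\mathbb N^k$, generate a nonzero free abelian group $M$ of finite rank, and each $T_i$ maps $M$ into itself.

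Let $K_0$ be a free group with abelianization $M$, and write $\bar w\in M$ for the image of $w\in K_0$. Lift each $T_i$ to an endomorphism $\sigma_i$ of $K_0$, and put $\sigma_0=\mathrm{id}$. Choose $w_0\in K_0$ with $\bar w_0=f$, and choose a nontrivial $d\in K_0$. Define endomorphisms $\alpha_0,\dots,\alpha_k,\alpha_*$ of $K=\langle a\rangle*K_0$ by
$$\alpha_i(a)=a^2,\quad \alpha_i(w)=\sigma_i(w);\qquad\quad \alpha_*(a)=a,\quad\alpha_*(w)=d^{\,\bar w(0)}\qquad(w\in K_0).$$
Here $\bar w(0)$ is the value of the function $\bar w$ at the origin. The endomorphism $\beta=\alpha_0$ is injective and commutes with all of these.

Let $\Gamma$ have vertices $0,1,\dots,k+1$ of one colour and $0',1',\dots,k'$ of the other. For each $0\le i\le k$ it has three edges:

- $i\to i'$, labelled by the identity;
- $i'\to i$, labelled by $\alpha_i$;
- $i'\to i+1$, labelled by the identity if $i<k$, and by $\alpha_*$ if $i=k$.

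Let $S$ be generated by the letter $z_0(aw_0)$. Note that $z_0(\beta(aw_0))\in S$.

A path of arrows from $z_0(aw_0)$ is determined by its last vertex in $\Gamma$ and by the numbers $y_i$ of times that it uses the edges $i'\to i$. Call $\ell=y_0+\dots+y_k$ its *level*. Its last letter is indexed by $a^{2^\ell}w$ for some $w\in K_0$. If its last vertex is $k+1$, that letter is
$$z_{k+1}\big(a^{2^\ell}d^{\,f(y_1,\dots,y_k)}\big).\tag{$**$}$$
Since $f$ is injective, this letter determines $y_1,\dots,y_k$ and $\ell$, and hence the path. If two distinct paths ended at a common letter elsewhere, we could prolong both by the same arrows to the vertex $k+1$ and obtain a contradiction. So $S$ is freely generated by $z_0(aw_0)$.

There are only finitely many paths of each level. Lemma 4, with $\nu$ the exponent sum of $a$, therefore shows that each $S_i$ is closed. Let $G$ and $\Phi$ be given by Lemma 5.

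To prove (1), observe that $S\cap\beta^n(X)$ consists of the ends of the paths of level at least $n$. Along an arrow, the level increases by $0$ or $1$. So $S\cap\beta^n(X)$ is freely generated by the ends of the finitely many paths of level $n$ whose proper initial subpaths all have smaller level. Since $\beta^n$ is injective and commutes with the labels, the preimages of these letters generate $\beta^{-n}(S)$ freely. Now apply Lemma 5(2).

To prove (2), put $g_m=[h,z_{k+1}(ad^{N_m})]$. By Lemma 5(1) and $(**)$,
$$\Phi^n(g_m)=1\iff f(y_1,\dots,y_k)=N_m\ \text{ for some } y\in\mathbb N^k \text{ with } y_1+\dots+y_k\le n .$$
This holds for some $n$ exactly when $m\in A$.

Finally, a finitely presented residually finite group has solvable word problem [LS, IV.4]. Given a computable bound $C$, we could decide whether $m\in A$ by testing whether $\Phi^{C(l)}(g_m)=1$, where $l$ is the length of the word $g_m$. If $\Phi$ were eventually injective, a constant function would be such a bound. ☐

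We turn to Problem 2. For an injective endomorphism $\Theta$ of $G$, write
$$G*_\Theta=\langle G,\tau\mid \tau g\tau^{-1}=\Theta(g),\ g\in G\rangle .$$
The second part of the next theorem uses the recipe for non-Hopfian groups in [SW, Lemma 3.1].

**Theorem 4.**

1. *There is a residually finite group $G$ with a finite 2-dimensional classifying space, and an injective endomorphism $\Theta$, such that $G*_\Theta$ is not residually finite.*
2. *There is a finitely presented residually finite group $G$, and an injective endomorphism $\Theta$, such that $G*_\Theta$ is not Hopfian.*

*Proof.* (1) Use $\Gamma(6,2)$ and $R=\{z_1(1)\}$, and let $\beta$ be multiplication by $6$. An integer $6^a2^b$ is divisible by $6$ only if $a\geq1$, and so $\beta^{-1}(S)=S$. Lemma 5 gives a residually finite group $G$ with a finite 2-dimensional classifying space, and an injective endomorphism $\Theta$ with $\Theta(s)=s^6$.

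The element $g=[h,z_3(3)]$ is nontrivial, since $3\notin S_3$. In a finite quotient of $G*_\Theta$, the image of $s$ is conjugate to its sixth power, so its order $n$ is odd. Choose $j\ge1$ with $2^j\equiv1\pmod n$. Then $z_3(3)=s^3z_3s^{-3}$ has the same image as $z_3(3\cdot2^j)$. The latter letter commutes with $h$, because $3\cdot2^j=6\cdot2^{j-1}\in S_3$. So $g$ dies in every finite quotient.

(2) Take $K=\mathbb Z$ again. Let $\Gamma$ have two vertices, one edge $1\to2$ labelled $1$, and two edges $2\to1$ labelled $2$ and $6$. The letter $z_1(1)$ generates the set $S$ with
$$S_1=S_2=\{2^a6^b:a,b\in\mathbb N\},$$
and these sets are closed by Lemma 4. Apply Lemma 5 twice, with multiplication by $6$ and by $2$. We obtain a finitely presented residually finite group $G$ and commuting endomorphisms $\Theta$ and $\Psi$. As in (1), $\Theta$ is injective.

Extend $\Psi$ to $G*_\Theta$ by fixing $\tau$. Its image contains $s=\tau^{-1}\Psi(s^3)\tau$ and $t=\tau^{-1}\Psi(t^3)\tau$, and it fixes all the other generators, so it is surjective. It kills the nontrivial element $[h,z_1(3)]$, because $3\notin S_1$ and $6\in S_1$. ☐
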